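# Short proofs for the girth and spectral dimension of causal maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curien, Hutchcroft and Nachmias proved that level $n$ of the causal map of a critical finite-variance Galton–Watson tree has diameter both $o(n)$ and $n^{1-o(1)}$. They also proved that the map has spectral dimension 2 and that its random walk is diffusive. We give a shorter proof, based on projecting paths to their ancestors. It improves their error factors $e^{O(\sqrt{\log n})}$ to powers of $\log n$, and it covers their stable case at the same time.

## 1. Introduction

Let $\mu$ be an offspring law of mean 1, of one of two types.

* **(FV)** $\mu$ has variance $\sigma^2\in(0,\infty)$. In this case put $\alpha=2$.
* **(S)** $\mu([k,\infty))\sim ck^{-\alpha}$ for some $c>0$ and $\alpha\in(1,2)$.

Put $\beta=1/(\alpha-1)$. Let $T$ be the plane $\mu$-Galton–Watson tree conditioned to survive, with root $\rho$. Write $h(x)$ for the height of $x$, $L_n$ for the set of vertices of height $n$, and $Z_n=|L_n|$.

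The *causal map* $G$ is obtained from $T$ by joining cyclically consecutive vertices of each level $L_n$, $n\ge1$. Levels of size one or two receive a loop or a double edge. Omitting these would preserve distances and change resistances by at most a factor 2.

Let $d$ be the graph distance in $G$, so that $d(\rho,x)=h(x)$, and let $B(x,r)$ be the closed ball. The *girth* is
$$g_n=\max\{d(x,y):x,y\in L_n\}\le 2n .$$
Let $R_n$ be the effective resistance between $\rho$ and $L_n$. Let $(W_n)$ be simple random walk on $G$ from $\rho$, with quenched law $\mathbf P$ and transition probabilities $p_n$.

### Previous results

Durhuus, Jonsson and Wheater [DJW] proved that the uniform infinite causal triangulation is recurrent. The best results I know of for $G$ are due to Curien, Hutchcroft and Nachmias [CHN, Theorems 1–4]. In case (FV) they prove:

* $g_n/n\to0$ in probability, but almost surely $g_n\ge ne^{-C\sqrt{\log n}}$ for large $n$;
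* almost surely $R_n\le e^{C\sqrt{\log n}}$ for large $n$;
* almost surely the spectral dimension is $2$ and the displacement exponent is $1/2$.

In case (S) they prove that $\log g_n/\log n\to1$ almost surely, and that $g_n$ is of order $n$ in probability. Later work on causal maps treats other regimes [Bud, BCS], and I know of no other proof of these theorems.

### Results

**Theorem 1.** *In case (FV):*

**(a)** *Almost surely $g_n\ge n/\log^5 n$ for all large $n$. In particular $\log g_n/\log n\to1$.*

**(b)** *$\mathbb E g_n=o(n)$. In particular $g_n/n\to0$ in probability.*

**(c)** *Almost surely $R_n=O(\log^{14}n)$.*

**(d)** *Almost surely there is $K<\infty$ such that*
$$\frac1{Kn\log^3n}\le p_{2n}(\rho,\rho)\le\frac{K\log^{14}n}{n}\qquad(n\ge2),$$
*and*
$$\mathbf P\Big(\sqrt n/\log^9n\le d(\rho,W_n)\le3\sqrt{n\log n}\Big)\to1 .$$
*In particular the spectral dimension is $2$ and the displacement exponent is $1/2$.*

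*In case (S), statement (a) holds, and moreover:*

**(e)** *$\mathbb P(g_n\le r)\le Cr/n$ for all $n,r\ge1$.*

This contains Theorems 1–4 of [CHN]. Their Theorem 4(ii) is printed as $\lim_{\varepsilon\to0}\inf_{n\ge1}\mathbb P(g_n\ge\varepsilon n)=1$. If $\mu(1)>0$, the infimum must be read as a liminf, because $g_1=0$ with positive probability. Part (e) gives that statement. It also gives the printed one when $\mu(1)=0$, since then $g_n\ge1$.

Everything except (b) comes from one estimate. Say that a set of vertices *separates* if it meets every infinite self-avoiding path from $\rho$.

**Theorem 2.** *For $n\ge2$ and $r\ge1$,*
$$\mathbb P\big(B(x,r)\text{ separates for some }x\text{ with }n\le h(x)\le2n\big)\le
\begin{cases}C\,(r/n)\log^3n&\text{in case (FV)},\\ C\,r/n&\text{in case (S)}.\end{cases}$$

### What is new

The proof in [CHN] introduces a quarter-plane model, cuts it into random blocks, and derives a renormalisation inequality for their median width. It transfers the result to $G$ using two-sided almost sure bounds on $Z_n$. For the resistance, it repeats the renormalisation in the dual and glues random crossings of overlapping blocks.

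We work directly in $G$ and prove Theorem 2 from two short lemmas.

1. An arc of a level is very unlikely to have many fewer descendants than it has vertices. So passing to ancestors barely expands horizontal distances.
2. Given this, halving a path and applying the triangle inequality shows deterministically that the ends of a short path have nearby ancestors.

The girth bound is then immediate, and the resistance bound is one application of max-flow min-cut. The polylogarithmic bounds in case (FV) for the girth and resistance, and the resulting improvements for the walk, appear to be new.

The tools are classical: Lundberg's exponential supermartingale, dyadic chaining, and the construction of low-energy flows by max-flow min-cut, as done by Lyons [Ly] on trees. The subadditive argument for (b) and the deduction of (d) from (c) follow [CHN], and are given in full. No result of [CHN] is used. Their block-width theorem is no longer needed, but the appendix recovers it from the same two lemmas.

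Throughout, $C$ denotes a constant depending only on $\mu$, and $K$ an almost surely finite random constant. Both may change from line to line.

## 2. Branching process facts

Let $(X_t)$ be the unconditioned Galton–Watson process with $X_0=1$. We use two classical facts.

**Size-biasing** [LPP]. The first $t$ levels of $T$ have the unconditioned law weighted by $X_t$. The tree $T$ has a unique infinite ray, the *spine*. Given the first $t$ levels and the spine vertex in $L_t$, the subtrees above $L_t$ are independent. The one above the spine vertex is a copy of $T$, and the others are unconditioned trees. In case (FV), $\mathbb EZ_t=\mathbb EX_t^2=1+\sigma^2t$.

**Survival** [KNS, Sl]. For some $c_*>0$, we have $q_n:=\mathbb P(X_n>0)\sim c_*n^{-\beta}$.

We need three elementary estimates. First, let $\tau$ be the first $t\ge n$ with $X_t\le z$. Size-biasing on each event $\{\tau=t\}$ gives
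$$\mathbb P\Big(\min_{t\ge n}Z_t\le z\Big)=\mathbb E[X_\tau;\tau<\infty]\le zq_n. \tag{1}$$

Second, there is $C_0\ge1$ such that for $0<\theta\le1$, $s\ge1$ and $0\le t\le s$,
$$\mathbb Ee^{-\theta X_t}\le1-\theta+C_0s\theta^\alpha. \tag{2}$$
Indeed, for $u\in[0,1]$ we have $0\le(1-u)^k-1+ku\le\min(ku,k^2u^2)$. So the generating function $f$ of $\mu$ satisfies $0\le f(1-u)-1+u\le Cu^\alpha$. The numbers $u_t=1-\mathbb Ee^{-\theta X_t}$ obey $u_{t+1}=1-f(1-u_t)$. They start in $[\theta-\theta^2,\theta]$ and decrease, by at most $C\theta^\alpha$ per step. This proves (2).

Third, for the same $\theta,s,t$, size-biasing and the inequality $\min(y,y^2)\le3(e^{-y}-1+y)$ turn (2) into
$$\mathbb E\min(1,\theta Z_t)=\theta^{-1}\,\mathbb E\min(\theta X_t,\theta^2X_t^2)\le3C_0s\theta^{1/\beta}. \tag{3}$$

## 3. Small balls do not separate

An *arc* is a set of cyclically consecutive vertices of a level, possibly empty. For an arc $I\subseteq L_t$ and $t'\ge t$, let $D_{t'}(I)$ be its number of descendants in $L_{t'}$. For $\lambda\ge1$, call the pair $(t,t')$ *$(\lambda,b)$-good* if
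$$|I|\le\lambda D_{t'}(I)+b\qquad\text{for every arc }I\subseteq L_t .$$

Let $\delta$ be the distance along the cycle of a level, and let $\pi_tx$ be the ancestor of $x$ in $L_t$. If $(t,t')$ is $(\lambda,b)$-good, then
$$\delta(\pi_tu,\pi_tv)\le\lambda\,\delta(u,v)+b\qquad(u,v\in L_{t'}). \tag{4}$$
To see this, assume that $\pi_tu\ne\pi_tv$ and that a shortest way round from $u$ to $v$ is clockwise. Let $I$ be the clockwise arc strictly between $\pi_tu$ and $\pi_tv$. Its descendants lie strictly between $u$ and $v$, so $D_{t'}(I)\le\delta(u,v)-1$. Since $\delta(\pi_tu,\pi_tv)\le|I|+1$, we get (4).

**Lemma 3 (arcs rarely shrink).** *There is $C_1\ge2$ with the following property. Let $0<\varepsilon\le1$, $a\ge1$, $s\ge1$, $t\le3n$ and $t\le t'\le t+s$. Then $(t,t')$ is $\big(1+\varepsilon,\ C_1a(s/\varepsilon)^\beta\big)$-good except with probability at most $C(n/s)e^{-a}$.*

*Proof.* Put $\lambda=1+\varepsilon$ and $m=\lceil(4C_0s/\varepsilon)^\beta\rceil$. Condition on the first $t$ levels and the spine vertex in $L_t$. The numbers $Y_v=D_{t'}(\{v\})$, $v\in L_t$, are independent. Each has the law of $X_{t'-t}$ or its size-biased law, which is stochastically larger. By (2) and the choice of $m$,
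$$\mathbb Ee^{-\lambda Y_v/m}\le1-\frac\lambda m+\frac{4C_0s}{m^{\alpha}}\le1-\frac1m\le e^{-1/m}.$$
Let $I_k$ be the arc of $k$ vertices running clockwise from a given vertex. Then
$$\exp\big((k-\lambda D_{t'}(I_k))/m\big),\qquad0\le k\le Z_t,$$
is a positive supermartingale started at 1. The probability that it ever exceeds $e^{\beta a}$ is at most $e^{-\beta a}$.

Mark every $m$-th vertex of $L_t$. Any arc with at least $m$ vertices starts at a mark once fewer than $m$ initial vertices are deleted. So if none of the supermartingales started at marks exceeds $e^{\beta a}$, the pair is $(\lambda,(\beta a+1)m)$-good.

This goodness is automatic if $Z_t\le m$. Otherwise there are at most $2Z_t/m$ marks. By (3), the probability of failure is at most
$$\mathbb E\min\big(1,\,2e^{-\beta a}Z_t/m\big)\le Cne^{-a}m^{-1/\beta}\le C(n/s)e^{-a}.\qquad\square$$

Fix $n$. A *$j$-pair* is a pair $t\le t'$ of multiples of $2^j$ in $[0,3n]$ with $t'-t\le6\cdot2^j$. The next lemma is deterministic.

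**Lemma 4 (the ends of a short path have nearby ancestors).** *Suppose that every $j$-pair is $(\lambda,b_j)$-good, for $0\le j\le J$. Define*
$$w_0=\lambda+b_0,\qquad w_{j+1}=2(\lambda w_j+b_j).$$
*Let $j\le J$ and let $t\ge0$ be a multiple of $2^j$. If $x$ and $y$ are joined by a path of length at most $2^j$ whose heights lie in $[t,t+3\cdot2^j)\cap[0,3n]$, then $\delta(\pi_tx,\pi_ty)\le w_j$.*

*Proof.* For $j=0$, put $t'=\min(h(x),h(y))$. Then $\delta(\pi_{t'}x,\pi_{t'}y)\le1$, and we apply (4) to the $0$-pair $(t,t')$.

To pass from $j$ to $j+1$, split the path into two halves of length at most $2^j$. For either half, let $t'$ be its lowest height rounded down to a multiple of $2^j$. By induction, the ancestors in $L_{t'}$ of its ends are within $\delta$-distance $w_j$. Since $(t,t')$ is a $j$-pair, (4) shows that their ancestors in $L_t$ are within $\delta$-distance $\lambda w_j+b_j$. Add the bounds for the two halves. $\square$

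If $\lambda\le2$ and all $b_j\ge2$, solving the recursion gives
$$w_J\le3\Lambda,\qquad\text{where }\ \Lambda=\sum_{j=0}^J(2\lambda)^{J-j}b_j .$$

**Proof of Theorem 2.** After adjusting $C$, we may assume $r=2^J\le n/4$. Let $\lambda=1+\varepsilon$, with $\varepsilon\in(0,1]$ chosen below. Apply Lemma 3 to each $j$-pair with $s=6\cdot2^j$ and $a=3\log(n/2^j)$, and let $b_j=C_1a(s/\varepsilon)^\beta$. There are at most $Cn/2^j$ such pairs. So the hypothesis of Lemma 4 fails with probability at most
$$C\sum_{j=0}^J(n/2^j)^{2}\,(n/2^j)^{-3}\le Cr/n. \tag{5}$$

Suppose that the hypothesis holds, and that $B(x,r)$ separates, where $n\le h(x)\le2n$. Let $t$ be $h(x)-r$ rounded down to a multiple of $r$. Then $t\ge n/2$ and $t+3r\le3n$, and the heights in the ball lie in $[t,t+3r)$.

Let $I$ be the arc of vertices of $L_t$ at $\delta$-distance more than $w_J$ from $\pi_tx$. By Lemma 4, no vertex of the ball has its ancestor in $I$. If $I$ had a descendant in $L_{t+3r}$, we could follow the tree from $\rho$ to that descendant, move horizontally to the spine, and climb forever, all without meeting the ball. Hence $D_{t+3r}(I)=0$, and so $|I|\le b_J$. Therefore
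$$Z_t\le2w_J+1+b_J\le8\Lambda .$$
By (1) and (5), the probability in the theorem is at most $Cr/n+C\Lambda n^{-\beta}$.

It remains to bound
$$\Lambda=C(r/\varepsilon)^\beta\sum_{i=0}^J\big(2^{1-\beta}\lambda\big)^i\log(2^in/r).$$
In case (FV), $\beta=1$ and we take $\varepsilon=1/(J+1)$, so that $\lambda^i\le e$. In case (S), $\beta>1$ and we fix $\varepsilon$ so that $2^{1-\beta}\lambda<1$. This gives
$$\Lambda\le Cr\log^3n\ \text{ in case (FV)},\qquad\Lambda\le Cr^\beta\log(n/r)\ \text{ in case (S)}. \tag{6}$$
The theorem follows, since $(r/n)^\beta\log(n/r)\le Cr/n$ when $\beta>1$. $\square$

Apply Theorem 2 with $n=2^k$ and $r=2n/\log^5n$. The probabilities are $O(k^{-2})$. By Borel–Cantelli, in both cases, almost surely
$$B\big(x,\ h(x)/\log^5h(x)\big)\text{ does not separate whenever }h(x)\text{ is large enough}. \tag{7}$$

## 4. The girth

**Proof of (a) and (e).** For $x\in L_n$, the ball $B(x,g_n)$ contains $L_n$, so it separates. Now (7) gives (a), and Theorem 2 gives (e). $\square$

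From here until the appendix we assume (FV).

**Proof of (b).** Place independent unconditioned trees $T_0,T_1,\dots$ side by side, and join consecutive vertices in each level. Let $\Delta_{i,j}\le j-i$ be the distance between the roots of $T_i$ and $T_j$ in the subgraph spanned by $T_i,\dots,T_j$. This array is subadditive, stationary and ergodic. By Kingman's theorem [Ki], $\Delta_{0,k}/k$ converges almost surely and in mean to a constant $\gamma$.

Fix an integer $A\ge2$ and let $k=Am$. Consider the event that exactly two of $T_0,\dots,T_k$ reach height $m$, one among the first $m$ and one among the last $m$. As $m\to\infty$, its probability is
$$m^2q_m^2(1-q_m)^{k-1}\longrightarrow c_*^2e^{-c_*A}>0 .$$
On this event $\Delta_{0,k}\le4m$: walk to the first tall tree, climb to its rightmost vertex at height $m$, cross one edge to the second tall tree, descend, and walk to the last root. Hence $\gamma\le4/A$ for every $A$, so $\gamma=0$.

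Now fix $k$, and condition on the first $n$ levels of $T$ and the spine vertex in $L_n$. If $Z_n=1$ then $g_n=0$. Otherwise list the other vertices of $L_n$ as $v_0,v_1,\dots$, in cyclic order starting next to the spine. They carry independent unconditioned trees, and every vertex of $L_n$ is within distance $k$ of one of $v_0,v_k,v_{2k},\dots$. Joining these vertices successively gives
$$\mathbb Eg_n\le2k+\frac{\mathbb EZ_n}{k}\,\mathbb E\Delta_{0,k}.$$
Thus $\limsup_n\mathbb Eg_n/n\le\sigma^2\,\mathbb E\Delta_{0,k}/k$, which tends to $0$ as $k\to\infty$. $\square$

## 5. Resistance and random walk

The series $\sum_{h\ge2}Z_h/(h\log h)^2$ has finite mean. So almost surely
$$\sum_{h=1}^nZ_h/h^2\le K\log^2n\qquad(n\ge2). \tag{8}$$

**Proof of (c).** *Faces are small.* A face between $L_t$ and $L_{t+1}$ is bounded by one edge of $L_{t+1}$, the tree edges below its two ends, and a path in $L_t$, possibly trivial or closed, whose inner vertices are childless. The probability that $L_t$ contains $k$ consecutive childless vertices is at most $\mu(0)^k\,\mathbb EZ_t$. By Borel–Cantelli, almost surely every face incident to a vertex of height at most $h$ has at most $K\log(h+2)$ edges, for all $h$.

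*Cuts are large.* Work in the finite plane graph spanned by $L_0,\dots,L_n$, with $n\ge2$. Let $\Pi$ be an inclusion-minimal set of edges disconnecting $\rho$ from $L_n$. Since $L_n$ is connected, $\Pi$ is a minimal edge cut of this graph, so its dual edges form a cycle [Di, §4.6]. That cycle avoids the outer face, because $\Pi$ contains no edge of $L_n$.

Let $x$ be a highest endpoint of an edge of $\Pi$, and put $h=h(x)\in[1,n]$. The boundaries of the $|\Pi|$ faces on the dual cycle form a connected graph containing $\Pi$. So $B(x,K|\Pi|\log(h+2))$ contains all endpoints of edges of $\Pi$, and therefore separates. By (7) for large $h$, and by $|\Pi|\ge1$ for the remaining $h$,
$$|\Pi|\ge h/M,\qquad\text{where }M=K\log^6n$$
and $K$ does not depend on $n$ or $\Pi$.

*A flow.* Give each edge $e$ the capacity $M/h(e)$, where $h(e)$ is the larger height of its endpoints. We have just shown that every cut between $\rho$ and $L_n$ has total capacity at least 1. By max-flow min-cut, there is a unit flow from $\rho$ to $L_n$ carrying at most $M/h(e)$ through each edge $e$.

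By Thomson's principle, $R_n$ is at most the energy of any unit flow [LP, Chapter 2]. There are $2Z_h$ edges with $h(e)=h$, so (8) gives
$$R_n\le2M^2\sum_{h=1}^nZ_h/h^2\le K\log^{14}n.\qquad\square$$

**Proof of (d).** We use three standard facts about simple random walk [LP, Chapters 2, 6 and 13]:

* $p_{2n}(\rho,\rho)$ is nonincreasing in $n$.
* The expected number of visits to $\rho$ before hitting $L_n$ is $\deg(\rho)R_n$.
* The Varopoulos–Carne bound holds: $p_n(\rho,x)\le2\sqrt{\deg x/\deg\rho}\;e^{-h(x)^2/(2n)}$.

The first two facts and (c) give
$$(n+1)\,p_{2n}(\rho,\rho)\le\deg(\rho)R_{2n+1}\le K\log^{14}n. \tag{9}$$
Let $V(r)=\sum_{h(x)\le r}\deg x$. By (8), for $r\ge2$ we have $V(r)\le4\sum_{1\le h\le r+1}Z_h\le Kr^2\log^2r$. The third fact then gives
$$\mathbf P\big(h(W_n)>3\sqrt{n\log n}\big)\le2V(n)\,n^{-9/2}\to0. \tag{10}$$
By Cauchy–Schwarz and reversibility,
$$\mathbf P(h(W_n)\le r)^2\le V(r)\sum_x\frac{p_n(\rho,x)^2}{\deg x}=\frac{V(r)\,p_{2n}(\rho,\rho)}{\deg\rho}.$$
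Taking $r=3\sqrt{n\log n}$ and using (10) gives $p_{2n}(\rho,\rho)\ge1/(Kn\log^3n)$. Taking $r=\sqrt n/\log^9n$ and using (9) gives $\mathbf P(h(W_n)\le r)\to0$. $\square$

This completes the proof of Theorem 1.

## Appendix. The width of a block

Nothing above depends on this appendix. It recovers the main technical result of [CHN], their Theorem 5, with a better bound in case (FV).

Place independent unconditioned trees $T_1,T_2,\dots$ side by side and join consecutive vertices in each level. Let $T_\xi$ be the first tree to reach height $n$. The *block* is the graph spanned by the vertices of $T_1,\dots,T_\xi$ of height at most $n$. Its *width* is the least length of a path in it from the leftmost vertex of some level to the rightmost vertex of some level.

**Proposition 5.** *There is $c>0$ such that, for large $n$, the median width is at least $cn/\log^3n$ in case (FV) and at least $cn$ in case (S).*

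*Proof.* Let $N_t$ be the size of level $t$ of the block. A population of size at most $z$ survives $m$ more generations with probability at most $zq_m$. Apply this at the first time the population is at most $z$, in two ways. For $t\le m$, use the first $k$ trees. For $m\le t\le n$, use $T_\xi$, which is a tree conditioned to reach height $n$. Since $\mathbb P(\xi<k)\le kq_n$, we get
$$\mathbb P\Big(\min_{t\le n}N_t\le z\Big)\le kq_n+\Big[(1-q_{2m})^k+zq_m\Big]+\Big[1-\frac{q_{n+m}}{q_n}+\frac{zq_m^2}{q_n}\Big].$$
Take $k=\lceil\kappa n^\beta\rceil$, $m=\lceil\eta n\rceil$ and $z=\zeta n^\beta$. Choosing $\kappa$, then $\eta$, then $\zeta$ small makes the right side at most $1/4$ for large $n$.

Fix $A$ so that $\mathbb P(\xi>An^\beta)\le1/10$ for large $n$. Work in the first $\lfloor An^\beta\rfloor$ trees, with intervals in place of arcs and with $\delta$ the distance along a level. Each level has mean size at most $An^\beta$. So Jensen's inequality bounds the left side of (3) by $\min(1,\theta An^\beta)\le Cn\theta^{1/\beta}$. With this replacement, the proofs of Lemmas 3 and 4 and of (5) are unchanged.

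Let $r=2^J\le n/4$. Suppose that $\xi\le An^\beta$, that the hypothesis of Lemma 4 holds, and that a path of length at most $r$ crosses the block from a leftmost vertex $x$ to a rightmost vertex $y$. Let $t$ be its lowest height rounded down to a multiple of $r$.

The block vertices of level $t$ to the left of $\pi_tx$ have no descendants at height $h(x)$, hence none at height $t+3r$. So there are at most $b_J$ of them. The same holds to the right of $\pi_ty$. By Lemma 4,
$$N_t\le w_J+1+2b_J\le8\Lambda .$$
By (6), we can choose $r$ of order $n/\log^3n$ in case (FV), or of order $n$ in case (S), so that $8\Lambda\le\zeta n^\beta$ and the bound (5) is at most $1/10$. The width is then at most $r$ with probability at most $\frac14+\frac1{10}+\frac1{10}<\frac12$. $\square$
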